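\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
\newcommand{\zs}{\mathbb Z}\newcommand{\qs}{\mathbb Q}
\newcommand{\cs}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\om}{\omega}\newcommand{\hw}{\widehat\wp}

\title{Quadrant walks and modular forms: differential equations, exact orders and transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nine of the 79 models of small-step walks in the quadrant have a generating function that is D-algebraic but not D-finite. Bernardi, Bousquet-M\'elou and Raschel proved this by Tutte's invariant method. Their argument produces no differential equation in the length variable $t$, and they left the construction of one as an open problem.

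We first solve this problem. The nine series are modular or Jacobi forms evaluated at elliptic integrals, and one explicit polynomial differential system governs them all. We also determine the least possible order of an equation in $t$. It is $6$, $8$ or $9$ for excursions, depending on the model, and $12$ or $14$ for the complete series.

We then turn to arithmetic. Modulo almost every prime $p$, the nine excursion series are transcendental, so that their coefficients are not $p$-automatic. At an algebraic value of $t$, one of five explicit series takes a transcendental value, unless the group of the walk becomes finite at that value.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS\subset\{-1,0,1\}^2$. Denote by $a(i,j;n)$ the number of $n$-step walks that go from the origin to $(i,j)$, take their steps in $\cS$, and stay in $\mathbb N^2$. Their generating function is
\[
Q(x,y;t)=\sum_{i,j,n}a(i,j;n)x^iy^jt^n=\sum_{i,j}Q_{i,j}(t)x^iy^j .
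\]
The series $Q_{0,0}$ counts \emph{excursions}.

There are 79 essentially different step sets, or \emph{models}. For 23 of them a certain group is finite and $Q$ is D-finite \cite{BMM,BK}. For the other 56 it is not \cite{KR,BRS}. Bernardi, Bousquet-M\'elou and Raschel \cite{BBR} discovered that nine of these 56 series still satisfy polynomial differential equations. The remaining 47 do not \cite{DHRS,DHRS0,DH}. This paper is about the nine models, which we list in Table~\ref{tab} with the numbering of \cite{BBR}.

\medskip\noindent{\bf From existence to equations.}
Tutte's work on colored triangulations, on which \cite{BBR} is modeled, ends with an explicit second order equation in the size variable \cite{Tutte}. For walks, \cite{BBR} gives explicit equations in the variable $y$ only. The existence of an equation in $t$ is deduced from closure properties, and the problem of finding one is posed in \cite[Sec.~8.3]{BBR}. Later work has extended the classification to weighted steps \cite{HS,DEPR} and to interacting boundaries \cite{Bonnet}. As far as we know, no equation in $t$ has been written for any of the nine models, and its order was unknown.

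We call \emph{order} of a series the least order of a non-trivial polynomial differential equation in $t$ that it satisfies. The coefficients of the equation may be polynomials in all the variables of the series.

\medskip\noindent{\bf Arithmetic questions.}
The D-finite quadrant series are algebraic or are diagonals of rational series. Hence they are algebraic modulo every prime \cite{Fur}. Some D-algebraic series appear to share this property, for instance Tutte's series for four colors \cite{BoMa}. One may ask whether the nine series do. One may also ask whether their values at algebraic points, which are Green functions of killed random walks, are transcendental.

\medskip\noindent{\bf Contents of the paper.}
\begin{itemize}
\item We express the nine series in terms of modular and Jacobi forms, and derive an explicit differential system in $t$. We treat one model in full in Section~\ref{sec:four}, and all nine in Section~\ref{sec:nine}.
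\item We prove that the orders are exactly those of Table~\ref{tab} (Theorem~\ref{thm:order}). In particular, none of the nine excursion series satisfies an equation of order less than six.
\item For all but finitely many primes $p$, we prove that $Q_{0,0}$ is transcendental modulo $p$ (Theorem~\ref{thm:modp}).
\item We determine the algebraic numbers $t$ at which all values $Q_{i,j}(t)$ are algebraic (Theorem~\ref{thm:values}). Only finitely many of them are rational.
\end{itemize}

\begin{table}[htb]
\begin{tabular}{|c|l|c|c|c|}\hline
Model & Steps & Decoupling function $G(y)$ & $Q_{0,0}$ & $Q(x,y)$\\ \hline
\#1 & N, E, W, SW & $-1/y$ & 8 & 12\\
\#2 & N, E, NW, SW & $-1/y-y$ & 9 & 12\\
\#3 & N, NE, S, W & $-1/y-y$ & 8 & 14\\
\#4 & N, E, SE, W & $1/y+y/t-y^2$ & 6 & 12\\
\#5 & N, NE, E, W, SW & $-(1+t)/(t(1+y))-y$ & 8 & 14\\
\#6 & N, NE, S, W, SW & $-1/y$ & 8 & 14\\
\#7 & N, E, NW, W, SW & $-1/y-y$ & 9 & 12\\
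\#8 & N, NE, E, S, W & $-1/y-y$ & 6 & 12\\
\#9 & N, E, SE, S, NW & $-1/y^2+1/(ty)+(1+t)y/t-y^2$ & 6 & 12\\ \hline
\end{tabular}
\medskip
\caption{The nine models, their decoupling functions \cite{BBR}, and, in the last two columns, the exact orders in $t$.}\label{tab}
\end{table}

\noindent{\bf The origin of the method.}
The solution of \cite{BBR} involves two lattices that have one period in common. All our results come from comparing the two corresponding elliptic curves: over $\cs(t)$, over $\FF_p(t)$, and over $\overline\qs$. Theta functions and modular forms have been used before to count walks by winding angle \cite{EP}, and to obtain differential equations for decorated maps \cite{EZ}. The description of the group of the walk by a point of an elliptic surface is central in \cite{HS}. Our lower bounds rest on an Ax--Schanuel theorem \cite{BCFN}. In characteristic $p$ we adapt the method of Ax \cite{Ax} (see also \cite{Kow}). We combine it with an idea of Voloch \cite{Vol}, who used the Galois action on $p$-power torsion to prove the transcendence of Tate parameters.

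\section{First steps: two lattices for each model}\label{sec:first}

\subsection{The kernel curve}
The \emph{kernel} of a model is
\[
K(x,y)=xy\Big(t\sum_{(i,j)\in\cS}x^iy^j-1\Big)=\sum k_{ij}x^iy^j .
\]
Let $d(x)$ and $D(y)$ be its discriminants with respect to $y$ and $x$. With $R(x)=K(x,0)Q(x,0)$ and $S(y)=K(0,y)Q(0,y)$, we have
\begin{equation}\label{fe}
K(x,y)Q(x,y)=R(x)+S(y)-R(0)-xy .
\end{equation}

Fix $t\in(0,1/|\cS|)$. The following facts can be found in \cite[Ch.~3]{FIM}, \cite[Sec.~3]{KR} and \cite[Sec.~5]{BBR}. The polynomial $d$ has two roots $x_1<x_2$ in the unit disc, and $D$ has two roots $y_1<y_2$ there, with $y_2>0$. Let $y_3$ be the next root of $D$, and let $y_*$ be the double root of $K(x_1,y)$. Then $y_*<y_1$ and $y_*\le0$, with $y_*=0$ for model \#9 only. Define
\[
\om_1=2i\int_{y_1}^{y_2}\frac{dy}{\sqrt{-D}},\qquad
\om_2=2\int_{y_2}^{y_3}\frac{dy}{\sqrt{D}},\qquad
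\om_3=2\int_{y_*}^{y_1}\frac{dy}{\sqrt{D}} .
\]
These are twice the periods of \cite{BBR}, and $0<\om_3<\om_2$. Our two lattices are
\[
\Lambda=\zs\om_1+\zs\om_2\qquad\text{and}\qquad\widehat\Lambda=\zs\om_1+\zs\om_3 .
\]
We write $\wp,\zeta,g_2,g_3$ for the Weierstrass functions and invariants of $\Lambda$. A hat refers to $\widehat\Lambda$.

The curve $K=0$ is parametrized by two $\Lambda$-elliptic functions $x(z)$, $y(z)$ of order two, with
\[
y'^2=D(y),\qquad x'^2=d(x),\qquad y(-z)=y(z),\qquad x(\om_3-z)=x(z).
\]
On $[0,\om_3/2]$, the function $y$ decreases from $y_1$ to $y_*$. On the segment from $\om_3/2$ to $(\om_3+\om_1)/2$, the function $x$ increases from $x_1$ to $x_2$. If $y_0=y(z_0)$ is finite, Weierstrass' formula \cite[Sec.~20.6]{WW} reads
\begin{equation}\label{W}
\wp(z-z_0)=\frac{y'(z_0)y'(z)+D(y_0)}{2(y-y_0)^2}+\frac{D'(y_0)}{4(y-y_0)}+\frac{D''(y_0)}{24}.
\end{equation}

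The numbers $g_2,g_3$ are the classical invariants of the quartic $D$. They are thus polynomials in $t$, and
\[
\cE:\ Y^2=4X^3-g_2X-g_3
\]
is an elliptic curve over $\qs(t)$. Since $D=y^2$ at $t=0$, its $j$-invariant has a pole there. The point $P=(X_P,Y_P)=(\wp(\om_3),\wp'(\om_3))$ is given by \cite[Sec.~2.5]{Du}:
\begin{equation}\label{P}
12X_P=1-4k_{10}k_{12}-4k_{01}k_{21}+8k_{00}k_{22}+8k_{02}k_{20},\qquad Y_P=\pm\det(k_{ij}).
\end{equation}
It has infinite order in $\cE(\qs(t))$, because the group of the model is infinite \cite{BMM}.

\subsection{The solution by invariants}
Let $L=S-G$, with $G$ as in Table~\ref{tab}. We use the following form of \cite[Prop.~5.3, Thm.~5.7 and the remarks that follow it]{BBR}.

\smallskip
\emph{The function $S(y(z))$ is bounded for $|\Re z|\le\om_3/2$. For $|\Re z|<\om_2/2$, the function $L(y(z))$ coincides with an even $\widehat\Lambda$-elliptic function of order two.}
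\smallskip

Let $y_0$ be the finite pole of $G$, and $G_0$ the polynomial part of $G$. By \cite[Lemmas~5.2 and 5.8]{BBR}, we have $y_0=y(z_0)$ for a unique $z_0\in[0,\om_3/2]$.

\begin{Lemma}\label{lem:L}
Up to an additive constant, $L(y(z))=c\,\widehat\Psi(z)$, where:
\begin{itemize}
\item[(a)] for models \#1, \#2, \#4, \#7, we have $z_0=0$ and $\Psi=\wp$, with $c=1/t^2$ for \#4 and $c=-1/t^2$ otherwise;
\item[(b)] for models \#3, \#5, \#6, \#8, we have $0<z_0<\om_3/2$, $c=-1/t$, and
\[
\Psi(z)=\zeta(z-z_0)-\zeta(z+z_0)+\zeta(2z_0);
\]
\item[(c)] for model \#9, we have $z_0=\om_3/2$, $c=1/t^2$ and $\Psi(z)=\wp(z-z_0)$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, it follows that
\begin{equation}\label{S}
S(y(z))=G_0(y(z))+c\big(\widehat\Psi(z)-\Psi(z)\big)+\text{constant}.
\end{equation}
\end{Lemma}

\begin{proof}
In the strip $|\Re z|\le\om_3/2$, the principal parts of $L$ are those of $-G$. In case (a), we have $D(0)=0$ and $D'(0)=-4t^2$. Hence $y_1=0$, and \eqref{W} gives
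\begin{equation}\label{wpy}
\wp(z)=D''(0)/24-t^2/y(z).
\end{equation}
In the other cases $y'(z_0)=-\sqrt{D(y_0)}$, which is $-1-t$ for \#5 and $-t$ otherwise. In all cases, $c\widehat\Psi$ has the same principal parts as $L$. In cases (a) and (b), the $\Lambda$-elliptic function $G_0-G$ has the same principal parts as $c\Psi$, and this gives \eqref{S}.
\end{proof}

\subsection{Moving lattices}
Dots denote derivatives in $t$. Consider any lattice and any point $z$ that depend on $t$. Let $\eta$ be the quasi-period attached to a period $\om$, and write $(X,Y)=(\wp(z),\wp'(z))$. By Legendre's relation, there are unique \emph{velocities} $\lambda,\mu,\nu$ such that
\begin{equation}\label{vel}
\dot\om=\lambda\om+\mu\eta\ \text{ for all periods},\qquad \dot z=\lambda z+\mu\zeta(z)+\nu .
\end{equation}
The formulas of Frobenius and Stickelberger \cite{FS} then read
\begin{equation}\label{FS}
\begin{aligned}
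\dot g_2&=-4\lambda g_2-6\mu g_3, & \dot X&=-2\lambda X+\mu(g_2/3-2X^2)+\nu Y,\\
\dot g_3&=-6\lambda g_3-\mu g_2^2/3, & \dot Y&=-3\lambda Y-3\mu XY+\nu(6X^2-g_2/2),
\end{aligned}
\end{equation}
and, with $\zeta=\zeta(z)$,
\begin{equation}\label{FS2}
\dot\eta=-\lambda\eta-\mu g_2\om/12,\qquad \dot\zeta=-\lambda\zeta-\mu g_2z/12+\mu Y/2-\nu X .
\end{equation}
With $\Delta=g_2^3-27g_3^2$, we can solve \eqref{FS} for the velocities:
\begin{equation}\label{lmn}
\lambda=-\frac{\dot\Delta}{12\Delta},\qquad
\mu=\frac{3(3g_3\dot g_2-2g_2\dot g_3)}{2\Delta},\qquad
\nu=\frac{\dot X+2\lambda X+\mu(2X^2-g_2/3)}{Y}.
\end{equation}

For the lattice $\Lambda$, set $F=\om_1/(2i\pi)$, $e=\eta_1/\om_1$ and $Z=\zeta(z)-ez$. Then \eqref{vel} and \eqref{FS2} give
\begin{equation}\label{norm}
\begin{gathered}
\dot F=(\lambda+\mu e)F,\qquad \dot e=-2\lambda e-\mu(e^2+g_2/12),\\
\dot Z=-(\lambda+\mu e)Z+\mu Y/2-\nu(X+e),
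\end{gathered}
\end{equation}
as well as
\begin{equation}\label{wr}
F\,(z/F)^{\textstyle\cdot}=\mu Z+\nu,\qquad F^2(\om_2/F)^{\textstyle\cdot}=\mu .
\end{equation}
The same formulas hold for $\widehat\Lambda$, with $\om_3$ in place of $\om_2$, and \emph{with the same $F$}. Computing $\om_1$ as an integral over $|y|=1$ shows that $[t^n]F$ is the number of unconfined closed walks of length $n$.

Finally, let $q=\exp(-\om_2/F)$, $\widehat q=\exp(-\om_3/F)$ and $u=\exp(-z/F)$. With the usual Eisenstein series $E_k$, we have $12F^4g_2=E_4(q)$ and $216F^6g_3=-E_6(q)$, while
\begin{equation}\label{Tate}
F^2\wp(z)=\frac1{12}+\sum_{n\in\zs}\frac{q^nu}{(1-q^nu)^2}-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.
\end{equation}
Replacing $q$ by $\widehat q$ gives the hatted quantities.

\section{A differential system for the fourth model}\label{sec:four}

We begin with the steps N, E, SE, W. Their excursion series turns out to be essentially an Eisenstein series.

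\begin{Theorem}\label{thm:four}
Let $U=1+t-8t^2-36t^3-11t^4$. For model \#4,
\[
Q_{0,0}=\frac1{t^2}-\frac{B/F^4-(1-8t^2-24t^3+16t^4)}{240\,t^5},
\]
where $F=1+2t^2+\cdots$, $V=3+3t+\cdots$, and $(A,B,C)=(1,1,1)+(-24,240,-504)t^3+\cdots$ satisfy
\begin{gather*}
\frac{d}{dt}\Big(\frac{tU\dot F}{8+9t}\Big)=\frac{2t(32+282t+294t^2+99t^3)}{(8+9t)^2}F,
\qquad (8+9t)\dot V-9V=(32t-3)F,\\
tUF^2\dot A=V\frac{A^2-B}{12},\qquad tUF^2\dot B=V\frac{AB-C}{3},\qquad tUF^2\dot C=V\frac{AC-B^2}{2}.
\end{gather*}
\end{Theorem}

\begin{proof}
Here $S=tyQ(0,y)$ and $D=y^2(1-ty)^2-4t^2y(1+y)$. In \eqref{S} we have $\hw-\wp=(\widehat g_2-g_2)z^2/20+O(z^4)$ and $y=-t^2z^2+O(z^4)$. Extracting the coefficient of $y$ gives
\begin{equation}\label{Q4}
Q_{0,0}=\frac1{t^2}-\frac{\widehat g_2-g_2}{20t^5}.
\end{equation}
With $s=1-4t^2$, we find
\[
12g_2=s^2-24t^3,\qquad 216g_3=-s^3+36st^3-216t^6,\qquad \Delta=t^8U .
\]
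So the first formula holds with $(A,B,C)=(E_2,E_4,E_6)(\widehat q\,)$.

As $t\to0$, we have $\om_2\sim8\log(1/t)$. Since $y_*\sim-\sqrt t$, we also have $\om_3\sim3\log(1/t)$. Thus $\wp'(\om_3)<0$, and $P=(s/12,-t^3)$ by \eqref{P}. Then \eqref{Tate} gives $\widehat q=t^3+O(t^4)$, and \eqref{lmn} gives
\[
\lambda=-\frac2{3t}-\frac{\dot U}{12U},\qquad \mu=-\frac{8+9t}{tU},\qquad \nu_P=\frac{2+3t-8t^2}{2tU}.
\]
Eliminating $e$ in \eqref{norm} yields the equation for $F$.

Let $W=F(Z_P+\nu_P/\mu)$, where $Z_P$ is the value of $Z$ at $\om_3$. By \eqref{norm},
\[
\dot W=\Big(\frac{\mu Y_P}2-\nu_PX_P+\frac{\lambda\nu_P}\mu+\frac d{dt}\frac{\nu_P}\mu\Big)F=\frac{32t-3}{(8+9t)^2}F .
\]
This is the equation for $V=(8+9t)W$. By \eqref{wr}, we have $t\,\dot{\widehat q}/\widehat q=V/(UF^2)$. The last three equations are then Ramanujan's.
\end{proof}

\noindent{\bf Example.} The system gives $F=1+2t^2+6t^3+6t^4+60t^5+\cdots$ and $V=3+3t+2t^2-t^3+2t^4+3t^5+\cdots$. Hence $\widehat q=t^3+7t^5+15t^6+39t^7+234t^8+\cdots$, and $Q_{0,0}=1+t^2+t^3+O(t^4)$. The two non-empty excursions counted here are E,\,W and N,\,SE,\,W.

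\section{Extension to the nine models}\label{sec:nine}

\subsection{Modular expressions}
Reversing the steps and exchanging the coordinates does not change $Q_{0,0}$. This operation maps \#1 to \#3 and \#5 to \#6, so only seven excursion series remain.

For models \#1, \#5, \#2, \#7, let $\alpha$ be $-1$, $-1$, $i$, $e^{2i\pi/3}$ respectively. This is a root of $K(0,y)$, so $S(\alpha)=0$. By \cite[Lem.~5.8]{BBR}, we have $\alpha=y(z_\alpha)$, where $0<z_\alpha<\om_3/2$ for \#1 and \#5. For \#2 and \#7, we have $\Re z_\alpha=\om_3/2$ and $x(z_\alpha)=0$. Formula \eqref{wpy} holds for these four models, and gives
\begin{equation}\label{zalpha}
\wp(z_\alpha)=D''(0)/24-t^2/\alpha,\qquad \wp'(z_\alpha)=\pm t^2(1-t\alpha)/\alpha .
\end{equation}

\begin{Lemma}[\bf Position of the special points]\label{lem:pos}
For model \#8, we have $z_0=\om_3/4$. The numbers $z_\alpha$ for \#1 and \#5, and $2z_0$ for \#3 and \#6, belong to $\zs\om_3+k\om_2$ for some integer $k\ne0$. For \#2 and \#7, the functions $\om_1,\om_2,\om_3,z_\alpha$ of $t$ are linearly independent over $\qs$.
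\end{Lemma}

\begin{proof}
Model \#8 is symmetric. Exchanging $x$ and $y$ changes the sign of $dz$ and sends $0$ to $\om_3/2$, so $x(z)=y(\om_3/2-z)$. In particular $x(z_0)$ is finite. It is then $0$, because $K(x,0)=tx$. Since $y$ is injective on $[0,\om_3/2]$, we get $z_0=\om_3/4$.

For \#1, apply alternately $z\mapsto\om_3-z$ and $z\mapsto-z$, starting from $0$. The points $0$, $\om_3$, $-\om_3$, $2\om_3$ correspond to $(\infty,0)$, $(\infty,\infty)$, $(0,\infty)$, $(0,-1)$. Hence $z_\alpha\equiv\pm2\om_3$ modulo $\Lambda$. For \#5, the points $0$ and $\om_3$ correspond to $(\infty,0)$ and $(\infty,-1)$, so $z_\alpha\equiv\pm\om_3$. For \#3 and \#6, we have $[x^2]K=ty^2$. So the point $(\infty,0)$ is fixed by $z\mapsto\om_3-z$, and $2z_0\equiv\pm\om_3$. In each case the number considered lies in $(0,\om_3)$, which forces $k\neq0$.

Take $\epsilon=0$ for \#2 and $\epsilon=1$ for \#7. Then $d(x)=(\epsilon t-x+tx^2)^2-4t^2(1+x)$. The change of variable $x=t\xi$ gives
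\[
\frac{2|\Im z_\alpha|}{|\om_1|}=\int_{x_1}^0\frac{dx}{\sqrt{-d}}\Big/\int_{x_1}^{x_2}\frac{dx}{\sqrt{-d}}
=\frac12-\frac1\pi\arcsin\frac{\epsilon+2t}{2\sqrt{1+\epsilon t}}+O(t^2).
\]
This is not constant. Taking imaginary parts, we see that a linear relation cannot involve $z_\alpha$. It is then trivial, since $P$ has infinite order.
\end{proof}

\begin{Proposition}\label{prop:expr}
The excursion series is given by \eqref{Q4} for model \#4, and otherwise by
\begin{equation}\label{Q00}
Q_{0,0}=\begin{cases}
\big(\hw(z_\alpha)-\wp(z_\alpha)\big)/t^3&\text{for \#1},\\
\alpha/t+\big(\hw(z_\alpha)-\wp(z_\alpha)\big)/t^3&\text{for \#2, \#7},\\
-1/t-\big(\hw''/\hw'-\wp''/\wp'\big)(z_\alpha)/(2t^2)&\text{for \#5},\\
-1/t+\big(\hw(\om_3/2)-(1+4t^2)/12\big)/t^3&\text{for \#8},\\
-(1+t+t^2)/t^3+(\widehat g_2-g_2)/(20t^5)&\text{for \#9}.
\end{cases}
\end{equation}
Now let $x,y\in(0,1)$ and let $t$ be small. Let $y_x$ be the root of $K(x,\cdot)$ that vanishes at $t=0$. Choose $z_x,z_y$ in the strip $|\Re z|<\om_2/2$, where $y(\cdot)$ takes the values $y_x$ and $y$. Then, for the nine models,
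\begin{equation}\label{Qxy}
K(x,y)Q(x,y)=c\big(\widehat\Psi(z_y)-\widehat\Psi(z_x)\big)+G(y)-G(y_x)+x(y_x-y).
\end{equation}
\end{Proposition}

\begin{proof}
For \#1, \#2, \#5 and \#7, we have $S(0)=tQ_{0,0}$ and $S(\alpha)=0$. We evaluate \eqref{S} at $0$ and at $z_\alpha$, and subtract. In case (a), $\widehat\Psi-\Psi$ vanishes at $0$. For \#5 it vanishes at $z_\alpha=z_0$, and $\Psi(0)=\wp''(z_0)/(2\wp'(z_0))$.

For \#8, we have $S=tyQ(0,y)$ and $\Psi=1/(z-z_0)+\wp(2z_0)(z-z_0)+\cdots$. We extract the coefficient of $y$ in \eqref{S}. The value $\wp(2z_0)=(1+4t^2)/12$ comes from \eqref{W}.

For \#9, we have $S=ty^2Q(0,y)$. By \eqref{W}, the coefficient of $y^2$ in $G+\wp(z-z_0)/t^2$ is $-1-1/t-1/t^2$. Replacing $\wp$ by $\hw$ adds $(\widehat g_2-g_2)/(20t^4)$.

Finally, \eqref{Qxy} follows by subtracting from \eqref{fe} its specialization at $y=y_x$.
\end{proof}

\subsection{The differential system}
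By the addition formula, the hatted terms in \eqref{Q00} and \eqref{Qxy} are rational in $\widehat g_2$, $\widehat g_3$ and the values $(\widehat X_i,\widehat Y_i)$ of $(\hw,\hw')$ at a few points $z_i$. The corresponding points $(X_i,Y_i)$ of $\cE$ are explicit algebraic functions of $t$, by \eqref{W} and \eqref{zalpha}.

\begin{Theorem}[\bf The system]\label{thm:system}
Define $\lambda,\mu,\nu_P,\nu_i$ by \eqref{lmn}, from the curve $\cE$ and its points $P$ and $(X_i,Y_i)$. Then $F,e,Z_P,Z_i$ satisfy \eqref{norm}. The functions $\widehat g_2,\widehat g_3,\widehat X_i,\widehat Y_i,\widehat e,\widehat Z_i$ satisfy \eqref{FS} and the last two equations of \eqref{norm}, with velocities
\begin{equation}\label{link}
\widehat\mu=F(\mu Z_P+\nu_P),\qquad
\widehat\lambda=\lambda+\mu e-\widehat\mu\,\widehat e,\qquad
\widehat\nu_i=\mu Z_i+\nu_i-\widehat\mu\,\widehat Z_i .
\end{equation}
This is a closed polynomial system of the first order, and Proposition~\ref{prop:expr} expresses the nine series in terms of its solution.
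\end{Theorem}

\begin{proof}
Only \eqref{link} needs a proof. Compute $F^2(\om_3/F)^{\textstyle\cdot}$, $\dot F/F$ and $F(z_i/F)^{\textstyle\cdot}$ by \eqref{norm} and \eqref{wr}, once for each lattice, and equate the results.
\end{proof}

\noindent{\bf Remark.} The sign of $Y_P$ in \eqref{P} does not matter here. Changing it amounts to replacing $(F,Z_P)$ by $(-F,-Z_P)$.

\section{The exact order}\label{sec:order}

\begin{Theorem}\label{thm:order}
The orders of $Q_{0,0}$ and $Q(x,y;t)$ are those of Table~\ref{tab}.
\end{Theorem}

We work in the following setting. Let $z_1,\dots,z_r$ be elliptic logarithms of points of $\cE$ defined over a finite extension $K_0$ of $\cs(t)$. Assume that $\om_1,\om_3,z_1,\dots,z_r$ are linearly independent over $\qs$. Set $\varepsilon=1$ if $\om_2$ lies in their $\qs$-span, and $\varepsilon=0$ otherwise.

When $\varepsilon=1$, we change the basis so that $z_r=\om_2$. This modifies the fields below by algebraic extensions only. For this point, the formulas hold with $Z=1/F$ and $\nu=0$. In both cases we have $m=1+r-\varepsilon$ independent points on $\cE$, including $P$.

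Let $\FF$ be the Picard--Vessiot field generated over $K_0$ by $\om_1,\om_2,\om_3$, the $z_i$, and their derivatives. Let $\Gamma_m=\mathrm{SL}_2\ltimes(\cs^2)^m$. This group has dimension $3+2m$. It acts on a list of two periods and $m$ logarithms: $\mathrm{SL}_2$ acts on the periods, and $(\cs^2)^m$ adds complex multiples of them to the logarithms.

\subsection{An independence property}
We use two known theorems. In both, the \emph{group} of a family is the Zariski closure of its monodromy, or equivalently its differential Galois group.

\begin{itemize}
\item[(K)] \emph{Kummer theory} \cite[Thm.~3]{An}. Take an abelian scheme of relative dimension $g$ with no isotrivial factor, and a section whose multiples are Zariski dense. Adding the logarithm of this section to the periods extends their group by the whole of $\cs^{2g}$.
\item[(AS)] \emph{Ax--Schanuel} \cite[Thm.~A]{BCFN}; see also \cite{BT}. Take a flat algebraic connection on an irreducible variety, with a connected perfect group $\Gamma$, and a Zariski dense analytic arc in this variety. Along the arc, the coordinates and the entries of a fundamental matrix generate a field of transcendence degree at least $1+\dim\Gamma$ over $\cs$.
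\end{itemize}

\begin{Proposition}\label{prop:ind}
The Galois group of $\FF$ over $K_0$ is $\Gamma_m$. The $3+2r$ functions $\widehat g_2,\widehat g_3,\widehat e,\widehat X_i,\widehat Z_i$ are algebraically independent over $\FF$.
\end{Proposition}

\begin{proof}
The first statement is (K) for $\cE^m$, since $\cE$ is not isotrivial. In particular, $\om_3$ is transcendental over $\cs(\om_1,\om_2)$.

Let $\mathcal V$ be the Zariski closure of the arc traced by $t$, the generators of $K_0$, and $\widehat g_2,\widehat g_3,\widehat X_i,\widehat Y_i$. A dense open subset of $\mathcal V$ carries two elliptic curves: $\cE$, with $m$ points, and the curve $\widehat\cE$ of invariants $\widehat g_2,\widehat g_3$, with $r$ points. These $r$ points are independent, because $\om_1,\om_3,z_1,\dots,z_r$ are.

The curve $\widehat\cE$ is not isotrivial, since $\om_3/\om_1$ is not constant. It is not isogenous to $\cE$, since $\om_3/\om_1$ is not a homographic function of $\om_2/\om_1$. By Goursat's lemma and \cite[Sec.~4.4]{De}, the group of the periods of $\cE\times\widehat\cE$ is thus $\mathrm{SL}_2\times\mathrm{SL}_2$. By (K) for $\cE^m\times\widehat\cE^{\,r}$, the group of the whole family is $\Gamma_m\times\Gamma_r$, which is perfect.

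By (AS), the coordinates and the period matrices generate a field of transcendence degree at least $1+(3+2m)+(3+2r)$. Now the periods and logarithms on $\widehat\cE$ are $\om_1,\om_3,z_i$, and these already lie in $\FF$. By Legendre's relation, the above field is therefore algebraic over the field generated by $\FF$ and our $3+2r$ functions. Since $\FF$ has transcendence degree $1+(3+2m)$, these functions are independent over it.
\end{proof}

\subsection{Counting parameters}

\begin{Proposition}\label{prop:order}
Let $\Phi(\om_1,\om_3,z_1,\dots,z_r)$ be a non-zero algebraic function of $\widehat g_2,\widehat g_3,\widehat X_1,\dots,\widehat X_r$, homogeneous of degree $-\kappa\ne0$ in its arguments. Assume that the derivatives $\partial\Phi/\partial z_i$ are linearly independent over $\cs$. Then, for $\rho_0\in K_0$ and $\rho_1\in K_0^*$, the function $H(t)=\rho_0+\rho_1\Phi$ has order exactly $6+3r-\varepsilon$.
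\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:system}, all derivatives of $H$ are algebraic over the field generated by $t,F,e$, the $m$ functions $Z$, and the $3+2r$ functions of Proposition~\ref{prop:ind}. So the order is at most $2+m+3+2r=6+3r-\varepsilon$.

Conversely, let $\mathrm{Pol}(t,H,\dots,H^{(n)})=0$ be an equation of minimal order, and of minimal degree for that order. We exhibit $6+3r-\varepsilon$ independent solutions of the linearized equation.

\smallskip\noindent\emph{A family of solutions.}
Write $\boldsymbol\om=(\om_1,\om_3,z_1,\dots,z_r)$. Equations \eqref{vel}--\eqref{FS2} for $\widehat\Lambda$, together with Legendre's relation, form a first order system $\Sigma(\boldsymbol\om)$ for our $3+2r$ functions. Its coefficients lie in $\FF$.

Let $\mathcal A$ be the algebraic closure of the field that these functions generate over $\cs$. By Proposition~\ref{prop:ind}, the fields $\FF$ and $\mathcal A$ are linearly disjoint over $\cs$. The system expresses $\mathrm{Pol}(t,H,\dots)$ as an element of $\FF\otimes\mathcal A$, and this element must be zero. So the equation holds for every nearby solution of $\Sigma(\boldsymbol\om)$. Applying $h\in\Gamma_m$ to the first factor, we see that it also holds for nearby solutions of $\Sigma(h\boldsymbol\om)$, if $h$ is close to the identity.

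Now take $g\in\Gamma_r$ close to the identity, and consider the Weierstrass data of $gh\boldsymbol\om$. Apply $g^{-1}$ to the list formed by their quasi-periods and their $\zeta$-values. Equations \eqref{vel} and \eqref{FS2} are linear in these lists, and their inhomogeneous terms are fixed by $g$. So we obtain a solution of $\Sigma(h\boldsymbol\om)$. Thus $\rho_0+\rho_1\Phi(gh\boldsymbol\om)$ satisfies $\mathrm{Pol}=0$.

\smallskip\noindent\emph{Its tangent space.}
Differentiate this family in $(g,h)$ at the identity. Each coordinate of the variation $\delta\boldsymbol\om$ lies in the $\cs$-span of $\om_1,\om_2,\om_3$, which has dimension three. If $\varepsilon=0$, all such vectors $\delta\boldsymbol\om$ occur. If $\varepsilon=1$, the only constraint is that the map $\om_j\mapsto\delta\om_j$, $j=1,2,3$, have trace zero. So the variations form a space of dimension $6+3r-\varepsilon$.

It remains to show that $\delta\Phi=0$ implies $\delta\boldsymbol\om=0$. Decompose $\delta\boldsymbol\om$ as in \eqref{vel}, for the lattice $\widehat\Lambda$. By \eqref{norm} and \eqref{wr}, its velocities have the form $a-b\,\widehat e$, $b$ and $c_i-b\widehat Z_i$, with $a,b,c_i\in\FF$. By \eqref{FS},
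\[
\delta\Phi=-\kappa(a-b\,\widehat e\,)\Phi+b\,\Phi_1+\sum_i(c_i-b\widehat Z_i)\frac{\partial\Phi}{\partial z_i},
\]
where $\Phi_1$ is algebraic in $\widehat g_2,\widehat g_3,\widehat X_i$. Assume that $\delta\Phi=0$, and read this as an identity in $\FF\otimes\mathcal A$. The coefficient of $\widehat e$ gives $b=0$. The functions $\Phi$ and $\partial\Phi/\partial z_i$ have different degrees of homogeneity, so $a=0$. Finally $c_i=0$ by assumption. Hence $\delta\boldsymbol\om=0$.

The linearized equation has order $n$, and its leading coefficient is non-zero by minimality. Therefore $n\ge6+3r-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For $Q_{0,0}$, combine Propositions~\ref{prop:expr} and \ref{prop:order}. By Lemma~\ref{lem:pos}, the pair $(r,\varepsilon)$ is $(0,0)$ for \#4, \#8, \#9. It is $(1,1)$ for \#1 and \#5, and $(1,0)$ for \#2 and \#7.

For $Q(x,y;t)$, the existence of an equation with prescribed monomials is a question of linear algebra over $\qs(x,y)$. So we may take for $x$ and $y$ two algebraically independent numbers in $(0,1)$. The point of $\cE$ with logarithm $z_y$ is not algebraic over $\qs(x,t)$, and symmetrically for $z_x$. Hence $\om_1,\om_2,\om_3,z_x,z_y$ are independent over $\qs$.

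Take $\Phi=\widehat\Psi(z_y)-\widehat\Psi(z_x)$ in \eqref{Qxy}. For \#3, \#5, \#6, Lemma~\ref{lem:pos} shows that $z_0$ counts as a third point, and $(r,\varepsilon)=(3,1)$. For the other models, $z_0\in\qs\om_3$ and $(r,\varepsilon)=(2,0)$. The derivatives of $\Phi$ are independent. Indeed $\widehat\Psi'(z)$ is odd and non-zero, and in case (b), $\partial\widehat\Psi/\partial z_0$ is even and not constant in $z$.
\end{proof}

\section{Reduction modulo primes}\label{sec:modp}

\begin{Theorem}\label{thm:modp}
For each of the nine models, and for all but finitely many primes $p$, the reduction of $Q_{0,0}$ modulo $p$ is transcendental over $\FF_p(t)$.
\end{Theorem}

By Christol's theorem \cite{Ch}, this means that the sequence $a(0,0;n)\bmod p$ is not $p$-automatic. Proposition~\ref{prop:ind} has no direct counterpart here, because in characteristic $p$ the derivative cannot detect $p$-th powers. We use instead the classes of $q$ and $\widehat q$ modulo all $p^n$-th powers.

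\subsection{Formal Tate coordinates}
We may ignore \#3 and \#6. As above, $r=0$ for \#4, \#8, \#9, and $r=1$ otherwise. When $r=1$, let $u=\exp(-z_\alpha/F)$. When $r=0$, omit $u$ and $\alpha$ from what follows.

\begin{Lemma}\label{lem:formal}
For some integer $N$, the functions $q,\widehat q,u$ are convergent Laurent series in $t$, and units of $\zs[\alpha,1/N]((t))$. Moreover $q$ and $\widehat q$ have positive valuation.
\end{Lemma}

\begin{proof}
For $q$, invert the relation $j(q)=1728g_2^3/\Delta$. The curve $\cE$ is then isomorphic over $\qs((t))$ to the Tate curve of parameter $q$, through scaling by $F$. By Tate's theorem \cite[Ch.~V]{Si}, the points \eqref{P} and \eqref{zalpha} have Tate coordinates in $\qs(\alpha)((t))$. Each coordinate is a simple root of \eqref{Tate}, since $Y\ne0$. Newton's iteration, started from a long enough truncation, shows that this root converges for small $t$ and has only finitely many primes in its denominators. For small $t>0$, it differs from $\widehat q$, or from $u$, by a fixed power of $q$.

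Finally $0<\widehat q<1$, and $X_P\to1/12$ as $t\to0$. By \eqref{Tate}, this excludes a valuation $0$ for $\widehat q$.
\end{proof}

Let $B=E_4(\widehat q\,)$ and $C=E_6(\widehat q\,)$. From now on, $\widehat\cE$ denotes the Tate curve
\[
Y^2=4X^3-BX/12+C/216 .
\]
Let $(\mathcal X,\mathcal Y)$ be its point of coordinate $u$. Proposition~\ref{prop:expr} reads
\begin{equation}\label{phi}
Q_{0,0}=\rho_0+\rho_1F^{-\kappa}\varphi,\qquad \rho_0,\rho_1\in\qs(\alpha,t),\quad\rho_1\neq0 .
\end{equation}
When $r=0$, the series $\varphi$ is $B/12$ or a root of the above cubic, and it is not constant. When $r=1$, it is $\mathcal X$ or $(6\mathcal X^2-B/24)/\mathcal Y$.

After enlarging $N$, all these identities can be reduced modulo any prime ideal of $\zs[\alpha,1/N]$. We discard the finitely many primes modulo which $\rho_1$ vanishes or $\varphi$ becomes constant.

By Lemma~\ref{lem:pos} and Proposition~\ref{prop:ind}, the logarithmic derivatives of $q$ and $\widehat q$ are linearly independent over $\cs$. So are those of $\widehat q$ and $u$. This is witnessed by two non-zero minors of coefficients. Discarding finitely many more primes, we may assume that both properties survive reduction.

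We now fix a remaining prime ideal, with residue field $k$ of characteristic $p\geq5$. We keep the same notation for the reduced objects.

\subsection{Classes modulo $p^n$-th powers}
Let $M$ be a field of characteristic $p$, with separable closure $M'$. Set
\[
H(M)=\varprojlim M'^*/M'^{*p^n}.
\]
This is a torsion-free $\zs_p$-module, which we write additively. It carries an action of the Galois group of $M$, and $\bigcap p^nH(M)=0$. A class $f=(f_n)$ has a logarithmic differential $\operatorname{dlog}f=df_n/f_n$, independent of $n\ge1$. It vanishes if and only if $f\in pH(M)$.

Let $M\subset k((t))$ be a finitely generated extension of $k(t)$. Fix an embedding of $M'$ in the separable closure $\Omega$ of $k((t))$. Let $\mathcal N(M)$ be the kernel of $H(M)\to H(k((t)))$.

\begin{Lemma}\label{lem:ax}
If $M$ has transcendence degree $d\le2$ over $k$, then $\mathcal N(M)$ has rank at most $d-1$ over $\zs_p$.
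\end{Lemma}

\begin{proof}
Let $M_n=M'\cap\Omega^{p^n}$. We have $[M':M'^{p^n}]=p^{nd}$. Since $t$ is not a $p$-th power in $\Omega$, it has degree $p^n$ over $M_n$. Hence $[M_n:M'^{p^n}]\le p^{n(d-1)}$.

Assume $\mathcal N(M)\ne0$. As $H(k((t)))$ is torsion-free, $\mathcal N(M)$ contains a class $f\notin pH(M)$. Its representative $f_n$ lies in $M_n$ and has degree $p^n$ over $M'^{p^n}$. This forces $d=2$ and $M_n=M'^{p^n}(f_n)$.

Take any $g\in\mathcal N(M)$. Then $g_n$ is a polynomial in $f_n$ over $M'^{p^n}$. Differentiating, we get $\operatorname{dlog}g=h\operatorname{dlog}f$ with $h\in M_n$. The ratio $h$ does not depend on $n$, so it lies in $\bigcap_n\Omega^{p^n}=\overline\FF_p$. The Cartier operator fixes logarithmic differentials, so $h\in\FF_p$. Thus $g$ is an integer multiple of $f$ modulo $p\,\mathcal N(M)$. Iterating, we find $g\in\zs_pf$.
\end{proof}

\begin{Lemma}\label{lem:galois}
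Let $M=k(t,F,B,C)$ if $r=0$, and $M=k(t,F,B,C,\mathcal X,\mathcal Y)$ if $r=1$. Then $\mathcal N(M)$ has rank at least $1+r$.
\end{Lemma}

\begin{proof}
Both $\cE$ and $\widehat\cE$ are defined over $M$. They are ordinary, since they become Tate curves over $k((t))$. The Galois group of $M$ acts on the points of $p$-power order of $\cE$ through a character $\chi$ with values in $\zs_p^*$. Let $\xi=(q^{1/p^n})_n$ be the generator of their inverse limit.

We use a classical construction (see \cite[Ch.~8]{KM}). Take a point $\Pi\in\cE(M)$ and a compatible system $\Pi_\bullet=(\Pi_n)$ of $p^n$-th division points of $\Pi$. The component of $[p^n]^{-1}\Pi$ through $\Pi_n$ is defined over $M'$. It is a torsor under the connected part of $\cE[p^n]$, which the Weil pairing with $\xi$ identifies with $\mu_{p^n}$. Kummer theory thus gives a class $[\Pi_\bullet]\in H(M)$. It is additive in $\Pi_\bullet$, and satisfies
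\[
\sigma[\Pi_\bullet]=\chi(\sigma)\,[\sigma\Pi_\bullet]
\]
for every Galois automorphism $\sigma$. If $\Pi_n$ has Tate coordinate $v^{1/p^n}$, then the image of $[\Pi_\bullet]$ in $H(k((t)))$ is $v$, for a suitable sign convention in the pairing.

Apply this to the origin and to the points \eqref{P} and \eqref{zalpha}. We obtain classes $a,b_0,b_1$ with images $q,\widehat q,u$, such that
\[
\sigma a=\chi(\sigma)^2a,\qquad \sigma b_i\in\chi(\sigma)b_i+\zs_pa .
\]
Apply it also to $\widehat\cE$, with its character $\widehat\chi$, its origin, and its point $(\mathcal X,\mathcal Y)$. We obtain classes $\widehat b_0,\widehat b_1$ with images $\widehat q,u$, such that
\[
\sigma\widehat b_0=\widehat\chi(\sigma)^2\,\widehat b_0,\qquad \sigma\widehat b_1\in\widehat\chi(\sigma)\widehat b_1+\zs_p\widehat b_0 .
\]
The classes $b_i-\widehat b_i$, for $0\le i\le r$, lie in $\mathcal N(M)$. We claim that they are independent.

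Otherwise there is a non-trivial relation $\sum c_ib_i=\sum c_i\widehat b_i$. This element is non-zero, because $\widehat q$ and $u$ have independent logarithmic derivatives. The $\qs_p$-spans of $a,b_0,b_1$ and of $\widehat b_0,\widehat b_1$ are Galois stable, and they meet non-trivially. So they share a composition factor, and $\chi^i=\widehat\chi^{\,j}$ for some $i,j\in\{1,2\}$.

Take a model of $M$ over $k$ on which both curves have good ordinary reduction. At a closed point with residue field of size $s$, the two characters send Frobenius to the unit roots of the two reductions. These are algebraic numbers of modulus $\sqrt s$. Hence $i=j$, and $\chi^2=\widehat\chi^{\,2}$. After an extension of $M$ of degree at most two, the two curves therefore have the same Frobenius polynomial at all these points. By Chebotarev's theorem and Zarhin's isogeny theorem \cite{Za}, they are isogenous.

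Isogenous Tate curves satisfy $q^l=\widehat q^{\,n}$ for some positive integers $l,n$. Removing common factors $p$, we get a non-trivial relation between the logarithmic derivatives of $q$ and $\widehat q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
The series $F$ is a diagonal, hence algebraic over $k(t)$ \cite{Fur}. The field $k(B,C)$ has transcendence degree at most one, because $E_{p-1}$ is a polynomial in $E_4,E_6$ and is congruent to $1$ modulo $p$.

Assume that $Q_{0,0}$ is algebraic over $k(t)$. By \eqref{phi}, so is $\varphi$. If $r=0$, then $\varphi$ is non-constant and algebraic over $k(B,C)$, so $B$ and $C$ are algebraic over $k(t)$. If $r=1$, then $\mathcal X$ and $\mathcal Y$ are algebraic over $k(B,C,\varphi)$. In both cases, the field $M$ of Lemma~\ref{lem:galois} has transcendence degree at most $1+r$. Lemma~\ref{lem:ax} then bounds the rank of $\mathcal N(M)$ by $r$, which contradicts Lemma~\ref{lem:galois}.
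\end{proof}

\section{Values at algebraic points}\label{sec:values}

The group acting on the kernel curve at a fixed $t$ is finite if and only if $\om_3/\om_2$ is rational. This happens for a dense set of values of $t$ \cite{KR}. They play the role of the special numbers of colors in Tutte's problem.

\begin{Theorem}\label{thm:values}
Take one of the nine models, and an algebraic number $t\in(0,1/|\cS|)$. The following conditions are equivalent:
\begin{enumerate}
\item $\om_3/\om_2$ is rational;
\item $Q(x,y;t)$ is algebraic over $\overline\qs(x,y)$, so that all numbers $Q_{i,j}(t)$ are algebraic;
\item the five numbers $Q_{0,0}(t),\dots,Q_{0,4}(t)$ are algebraic.
\end{enumerate}
For each $n$, only finitely many numbers $t$ of degree at most $n$ satisfy them.
\end{Theorem}

\begin{proof}
If (1) holds, the two lattices are commensurable. Then $\hw$ is algebraic over $\overline\qs(\wp)$. By Lemma~\ref{lem:L}, the function $S$ is algebraic over $\overline\qs(y)$; the additive constant is algebraic because $S$ vanishes at a root of $K(0,y)$. Restricting \eqref{fe} to the curve gives the same for $R$, and (2) follows. This direction was anticipated in \cite[Sec.~8.3]{BBR}. Clearly (2) implies (3).

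Assume (3). Since $L(y(z))$ is $\widehat\Lambda$-elliptic of order two, we have
\[
D(y)L'(y)^2=T(L(y))
\]
for a polynomial $T$ of degree at most four, whose invariants are $\widehat g_2,\widehat g_3$. Expanding at $y=0$ determines $T$ by a triangular linear system. When $L$ has a pole at $0$, we use the terms of non-positive degree, and they involve $Q_{0,j}$ for $j\le3$ only. For \#5 we use the terms of degree at most four. They involve $Q_{0,j}$ for $j\le4$ only, since $D(0)=0$. In this case $L'(0)\ne0$, because the critical point $z=0$ of the order two function $L(y(z))$ is simple.

Thus $\widehat g_2$ and $\widehat g_3$ are algebraic numbers. So are $g_2$ and $g_3$, and therefore $\wp(\om_1/2)$ and $\hw(\om_1/2)$. Schneider's theorem \cite{Sch} states that two algebraically independent Weierstrass functions with algebraic invariants cannot both take algebraic values at the same point. Hence $\wp$ and $\hw$ are dependent, the lattices are commensurable, and (1) holds.

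Finally, (1) says that the point $P$, of infinite order, specializes to a torsion point. Such values of $t$ have bounded height \cite{Si83}, and we conclude by Northcott's theorem.
\end{proof}

\section{Final comments and questions}

\subsection{A single value}
Theorem~\ref{thm:values} does not say which of the five numbers is transcendental, and we have not proved that $Q_{0,0}(t)$ itself is. For model \#4, by \eqref{Q4}, this asks for the transcendence of $E_4(\widehat q\,)/F^4$. Here $\widehat q$ is the Tate coordinate of an algebraic point of infinite order. This would be an elliptic analogue of a consequence of Nesterenko's theorem \cite{Ne}. Theorem~\ref{thm:modp} can be seen as a function field version of this statement.

\subsection{Small primes}
We have not listed the primes excluded in Theorem~\ref{thm:modp}. Is one of the nine sequences automatic modulo some small prime?

\subsection{Other series}
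The proofs of Section~\ref{sec:order} use the steps only through the expressions of Proposition~\ref{prop:expr}. So we expect them to apply to weighted decoupled models, to other starting points, and to specializations such as $Q(1,1;t)$. Each case requires computing the rank of a few explicit points on $\cE$. The arithmetic questions for the 47 models with no decoupling function seem to need a new idea, since their series are not given by modular forms.

\end{document}
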